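\documentclass[12pt]{amsart}

\newcommand{\rr}{\mathbb R}
\newcommand{\omo}{\Omega_0}
\newcommand{\omt}{\Omega_t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[$L^1$ stability of circular vortex patches]
{A short proof of the $L^1$ stability of circular vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $L^1$ stability estimate of Sideris and Vega for circular vortex patches
is given a short proof, with the same constant.  The key inequality is obtained
by exchanging the two variables in a double integral.
\end{abstract}

\maketitle

Consider an ideal incompressible fluid in the plane whose initial vorticity is
the indicator function $I_{\omo}$ of a bounded open set.  By the theorem of
Yudovich \cite{yudo}, see also \cite[Chapter 8]{mb}, the Euler equations have a
unique global solution with bounded and integrable vorticity.  This vorticity is
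$I_{\omt}$, where $\omt=\Phi_t(\omo)$, and the area preserving homeomorphisms
$\Phi_t$ are the flow of the bounded, continuous velocity field
\[
u(t,x)=\frac1{2\pi}\int_{\omt}\frac{(x-y)^\perp}{|x-y|^2}\;dy,
\qquad (z_1,z_2)^\perp=(-z_2,z_1).
\]
Sideris and Vega \cite[Theorem 3]{sv} bounded the $L^1$ distance from such a
patch to a circular one, uniformly in time, without assuming that the two are
close or that they have the same area.  We prove their result in full as
Theorem \ref{main}.

The study of this problem goes back to Wan and Pulvirenti \cite{wp}.  The proof
in \cite{sv}, following an idea of Dritschel \cite{dritschel}, is built on a
conserved integral over the symmetric difference of the patch and the disk.
We keep this integral, and we check its conservation by the computation in
\cite{sv}, in the direct form recorded by Choi and Lim \cite[Section 1.2]{cl}.
The main task is to show that it controls the area of the symmetric difference.
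Sideris and Vega derive a moment inequality by completing squares, apply it to
the union and to the intersection of the two sets, and combine the results.
When the two sets have equal area, one can instead replace each part of the
symmetric difference by an extremal annulus and integrate, as in Yan and Yao
\cite[Lemma 3.1]{yy}.  Related rearrangement estimates give the stability of
monotone radial vortices, see \cite{mp,lemou,cl}.

Here that task is done in one step, Lemma \ref{pairs}, by ordering the two
points of a pair.  The set is neither split nor rearranged, no parameter is
optimized, and the only quantity computed is the area of an annulus.
What is offered as new is this route to the theorem, not the inequality in the
lemma.  The latter is essentially \cite[Lemma 2]{sv}, and it can also be deduced
from the bathtub principle \cite[Theorem 1.14]{ll}.  The passage from small
sublevel sets to a lower bound for an integral is familiar from the margin
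condition in statistics \cite{tsybakov}, and the symmetrization of a double
integral is a standard device.  None of these results is used below.

Write $|A|$ for the area of a set $A$.  All that we need from the dynamics is
the classical fact that
\begin{equation}\label{cons}
|\omt|\quad\mbox{and}\quad\int_{\omt}|x|^2\;dx\quad\mbox{are independent of $t$.}
\end{equation}
This is taken as known in \cite{sv}; we recall the reason for completeness.
The first quantity is constant because $\Phi_t$ preserves area.  The second
equals $\int_{\omo}|\Phi_t(z)|^2dz$, so its derivative is
\[
2\int_{\omt}x\cdot u(t,x)\;dx
=-\frac1\pi\int_{\omt}\int_{\omt}\frac{x\cdot y^\perp}{|x-y|^2}\;dy\,dx.
\]
This vanishes, since the last integrand is dominated by the locally integrable
function $|x|/|x-y|$ and changes sign when $x$ and $y$ are exchanged.

From now on, fix $r>0$ and put
\[
B=\{x\in\rr^2:|x|<r\},\qquad w(x)=\left||x|^2-r^2\right|.
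\]

\begin{lemma}\label{pairs}
Every measurable set $E\subset\rr^2$ satisfies
\[
|E|^2\le 4\pi\int_E w(x)\;dx.
\]
\end{lemma}

\begin{proof}
For $s\ge0$, the set $\{w\le s\}=\{y: r^2-s\le|y|^2\le r^2+s\}$ has area
$\pi(r^2+s)-\pi\max(r^2-s,0)\le2\pi s$.
The pairs $(x,y)$ with $w(y)\le w(x)$ make up at least half of $E\times E$ in
measure, because together with their reflections $(y,x)$ they cover it.
Hence, by Fubini's theorem,
\[
|E|^2\le 2\int_E\left|\{y\in E: w(y)\le w(x)\}\right|\;dx
\le 4\pi\int_E w(x)\;dx.\qedhere
\]
\end{proof}

\begin{theorem}[Sideris and Vega]\label{main}
For every bounded open set $\omo\subset\rr^2$ and every $t>0$,
\[
\|I_{\omt}-I_B\|^2_{L^1}\le
4\pi\;\sup_{\omo\triangle B}\left||x|^2-r^2\right|\;\|I_{\omo}-I_B\|_{L^1}.
\]
Here $\triangle$ is the symmetric difference, and an empty supremum is zero.
\end{theorem}

\begin{proof}
Since $|x|^2-r^2$ is negative precisely on $B$,
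\[
\int_{\omt\triangle B}w\;dx
=\int_{\omt}(|x|^2-r^2)\;dx-\int_B(|x|^2-r^2)\;dx,
\]
which by \eqref{cons} does not depend on $t$.  Lemma \ref{pairs} therefore gives
\[
|\omt\triangle B|^2
\le4\pi\int_{\omt\triangle B}w\;dx
=4\pi\int_{\omo\triangle B}w\;dx
\le4\pi\,|\omo\triangle B|\sup_{\omo\triangle B}w.
\]
As $\|I_A-I_B\|_{L^1}=|A\triangle B|$, this is the stated estimate.
\end{proof}

\end{document}
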